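\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Uniform in time Newtonian limit for the Relativistic Boltzmann Equation near Vacuum:\\ general cross sections and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct unique global mild solutions of the relativistic Boltzmann equation near vacuum in $\R^N$, uniformly in the speed of light $1\le c\le\infty$, without the cut-off on collisions used by Strain (2010). The cross section is only integrable in the angle. It may be singular like $g^{-b}$, $b<N$, in the relative momentum $g$, and under a doubling condition it may grow like any power of $g$. The data are measurable and decay polynomially, in space like $|x|^{-m}$ with $m>1$. For Lipschitz data we prove the Newtonian limit along characteristics with rate $1/c^2$, uniformly for $0\le t\le\infty$. This limit also holds around large Newtonian solutions. Examples show that the rate and the ranges of $b$ and $m$ are optimal for these estimates, and that the doubling condition cannot be omitted.
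\end{abstract}

\section{Introduction}

The density $f(t,x,p)\ge0$ of a dilute gas of relativistic particles, with $x,p\in\R^N$ and $N\ge2$, obeys the relativistic Boltzmann equation
\begin{equation}\label{RB}
\partial_t f+\hat p\cdot\nabla_x f=\Q_c(f,f)
=\int_{\R^N\times\Sp} v_c\,\sigma_c(g,\theta)\,[f(p')f(q')-f(p)f(q)]\,d\omega\, dq .
\end{equation}
Here $c$ is the speed of light, $v_c$ is the M\o ller velocity, and $\sigma_c$ is the differential cross section. The remaining symbols are defined in Section \ref{notation}. The value $c=\infty$ gives the Newtonian Boltzmann equation.

\subsection{History}
For the Newtonian equation, global solutions near vacuum were obtained in 1984 by Illner and Shinbrot \cite{IS}. In 1985, Bellomo and Toscani \cite{BT} allowed polynomial decay in space. These arguments rest on the collision invariant $|x-tp|^2$, which is not available in the relativistic theory. The first relativistic result is due to Glassey \cite{G} in 2006. It covers a special class of cross sections, which excludes hard balls, $\sigma_c\equiv1$.

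The Newtonian limit was justified for short times by Calogero \cite{Cal} in 2004. In 2010, Strain \cite{S} proved global existence near vacuum uniformly in $c\ge1$, for cross sections bounded at large $g$. His theorem requires that all collisions outside a set depending on $(t,x,p,q)$ be discarded, and he asked for a theory without this cut-off. He also proved the Newtonian limit on each bounded time interval, with rate $1/c^{2-\epsilon}$. In 2024, Cao, Ouyang, Wang and Xiao \cite{COWX} obtained the rate $1/c^{2-\epsilon}$ for all times, for hard balls near equilibrium in a periodic box. For Vlasov equations with short range potentials, Hong and Pankavich \cite{HP} showed in 2025 that scattering states converge at the rate $1/c^2$.

Two papers of 2026 dispense with Strain's cut-off when $N=3$ and $\sigma_c=g^{-b}\sigma_0(\theta)$ with $\sigma_0$ bounded. Cao and Li \cite{CL} treat the Vlasov--Maxwell--Boltzmann system, for data with twenty derivatives. Their bounds are uniform in $c$ for $1\le b<3$, and for $c=1$ they allow $0\le b<3$. They leave the Newtonian limit open. Hu, Liu, Peng and Zhou \cite{HLPZ} treat \eqref{RB} for $c=1$ and $0\le b<3$, with Besov regularity in two space variables. The papers \cite{S,CL,HLPZ} are the closest to this one.

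\subsection{Notation}\label{notation}
The rest mass is one, and $\br z=\sqrt{1+|z|^2}$. The Lorentz factor, the velocity and the kinetic energy are
$$
\gamma_p=\sqrt{1+|p|^2/c^2}\le\br p,\qquad \hat p=\frac p{\gamma_p},\qquad
E(p)=c^2(\gamma_p-1)=\frac{|p|^2}{1+\gamma_p}.
$$
They satisfy
\begin{equation}\label{pE}
|p|^2=2E(p)+E(p)^2/c^2,\qquad dp=\gamma_p^{N+2}\,d\hat p .
\end{equation}
We write $P=(c\gamma_p,p)$, and similarly $Q,P',Q'$. The Lorentz product is $P\cdot Q=-c^2\gamma_p\gamma_q+p\cdot q$. With the normalization of \cite{S},
$$
g=g(p,q)=\sqrt{(P-Q)\cdot(P-Q)},\qquad \kappa(g)=\sqrt{1+\frac{g^2}{4c^2}},\qquad
v_c(p,q)=\frac{g\,\kappa(g)}{2\gamma_p\gamma_q}.
$$
The standard identity $4v_c^2=|\hat p-\hat q|^2-|\hat p\wedge\hat q|^2/c^2$ gives
\begin{equation}\label{moller}
v_c(p,q)\le\tfrac12|\hat p-\hat q| .
\end{equation}

In the center-of-momentum frame, $\omega$ is the direction of $p'$, and $\theta\in[0,\pi]$ is its angle with $p$. Throughout the paper
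$$
S=\sin(\theta/2),\qquad C=\cos(\theta/2).
$$
Splitting $\omega$ into its parts along and across $p$, we find in any frame that
\begin{equation}\label{cov}
P'=C^2P+S^2Q+gSC\,n,\qquad Q'=S^2P+C^2Q-gSC\,n,\qquad d\omega=\sin^{N-2}\theta\,d\theta\,dn .
\end{equation}
Here $n$ runs over the unit sphere in the Lorentz orthogonal complement of $P$ and $Q$. In particular
\begin{equation}\label{gs}
g(p',q')=g,\qquad g(p,p')=gS,\qquad g(p,q')=gC .
\end{equation}

\subsection*{Coordinates in the rest frame of one particle}
The boost which takes $0$ to $p$ acts on momenta by
$$
B_p(\zeta)=\zeta+\Big(\gamma_\zeta+\frac{p\cdot \zeta}{c^2(1+\gamma_p)}\Big)p .
$$
It preserves $g$ and the measure $dq/\gamma_q$. When $p=0$ we have $g^2=2E(q)$, so that $|q|=g\kappa(g)$ and $|q|\,d|q|/\gamma_q=g\,dg$. Let $\Omega\in\Sp$ be the direction of $q$ in the rest frame of $p$. In that frame $n$ is a unit vector of $\R^N$ orthogonal to $\Omega$. With $\kappa=\kappa(g)$, we obtain
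\begin{gather}
q=B_p(g\kappa\Omega),\qquad p'=B_p\big(gS(S\kappa\Omega+Cn)\big),\qquad q'=B_p\big(gC(C\kappa\Omega-Sn)\big),\label{rest}\\
v_c\,dq=\frac{\kappa^{N-1}}{2\gamma_p}\,g^N\,dg\,d\Omega .\label{meas}
\end{gather}
For $c=\infty$ we set $\gamma_p=\kappa=1$, $E(p)=|p|^2/2$, $g=|p-q|$ and $B_p(\zeta)=p+\zeta$. Then \eqref{rest} is the Newtonian collision law, and \eqref{RB} is the Newtonian equation with kernel $\frac12|p-q|\sigma_\infty$. For fixed $(p,g,\Omega,\theta,n)$, the quantities in \eqref{rest} and \eqref{meas} are continuous at $c=\infty$.

\section{Statement of the Main Results}

Write $f^\#(t,y,p)=f(t,y+t\hat p,p)$. Given $(t,y,p)$ and another momentum $z$, put
$$
y_z=y+t(\hat p-\hat z),\qquad\text{so that } y_p=y .
$$
A \emph{mild solution} of \eqref{RB} is a Borel function $f$ such that $F=f^\#$ satisfies, at every point,
\begin{gather}
F(t)=f_0+\int_0^t\Q_c^\#(F)(s)\,ds,\label{mild}\\
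\Q_c^\#(F)(t,y,p)=\iint v_c\sigma_c\,\big[F(t,y_{p'},p')F(t,y_{q'},q')-F(t,y,p)F(t,y_q,q)\big]\,d\omega\,dq .\notag
\end{gather}
Let $\Sigma_c(g)=\int_{\Sp}\sigma_c(g,\theta)\,d\omega$ denote the total cross section.

\medskip
\noindent{\bf Hypothesis on the collision kernel:}
{\it The $\sigma_c\ge0$ are Borel functions. There are $a\ge0$, $0\le b<N$ and $\tilde\sigma\ge0$ with $\int_{\Sp}\tilde\sigma(\theta)\,d\omega<\infty$, all independent of $c$, such that}
\begin{align}
\sigma_c(g,\theta)&\le (g^{-b}+g^a)\,\tilde\sigma(\theta), && g>0,\label{H1}\\
\sigma_c(rg,\theta)&\le r^a\,\big(1+\Sigma_c(g)\big)\,\tilde\sigma(\theta), && r,g\ge1.\label{H2}
\end{align}

After multiplying $\tilde\sigma$ by a constant, the doubling condition \eqref{H2} follows from \eqref{H1} in the two usual situations. The first is $a=0$. For $N=3$ this covers hard balls, the cross sections of \cite{S} without their cut-off, and those of \cite{CL,HLPZ}. The second is that $\Sigma_c(g)$ is at least a fixed multiple of $g^a$ for large $g$, as for hard potentials \cite{DE}. In particular every power law $g^{s}\tilde\sigma(\theta)$ with $s>-N$ is allowed.

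We now fix $m>1$ and numbers
\begin{equation}\label{param}
\begin{gathered}
0<\delta<\min\{m-1,\,N-1,\,N-b\},\qquad J=a+b+3N+3,\\
\lambda\ge\frac{J}{m-1-\delta},\qquad \ell=J+(\lambda+2)m .
\end{gathered}
\end{equation}
Our weight and norm do not depend on $c$:
\begin{equation}\label{weight}
\rho_k(y,p)=\br p^{-k}\big(\br p^\lambda+|y|\big)^{-m},\qquad \|F\|_k=\sup_{y,p}\frac{|F(y,p)|}{\rho_k(y,p)} .
\end{equation}
Note that
\begin{equation}\label{prod}
2^{-m}\br p^{-k-\lambda m}\br y^{-m}\le\rho_k(y,p)\le\br p^{-k}\br y^{-m}.
\end{equation}
Unless we say otherwise, $A$ denotes a constant depending only on $N,a,b,\tilde\sigma,m,\delta,\lambda$, and $A_k$ may also depend on $k$.

\begin{theorem}[{\bf Uniform Existence and Scattering}]\label{ue}
Assume \eqref{H1} and \eqref{H2}. There is $k_0$ such that for each $k\ge k_0$ there is $\epsilon_0>0$ with the following property. Let $1\le c\le\infty$, and let $f_0\ge0$ be a Borel function with $\|f_0\|_k\le\epsilon_0$. Then \eqref{RB} has a global mild solution $f_c\ge0$ with
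\begin{equation}\label{bound}
\sup_{t\ge0}\|f_c^\#(t)\|_k\le A_k\|f_0\|_k .
\end{equation}
On every interval $[0,T]$ it is the only mild solution with $\sup_t\|f^\#(t)\|_k<\infty$. There is a scattering state $f_{+,c}$ such that
\begin{equation}\label{scat}
\|f_c^\#(t)-f_{+,c}\|_{k-\ell}\le A_k\br t^{-\delta}\|f_0\|_k^2,\qquad t\ge0 .
\end{equation}
The constants $k_0$, $\epsilon_0$ and $A_k$ are independent of $c$.
\end{theorem}

The Newtonian limit uses one more power of spatial decay. A superscript $+$ indicates that $m$ is replaced by $m+1$, with $\delta$ and $\lambda$ unchanged.

\begin{theorem}[{\bf Newtonian Limit for all time}]\label{nl}
Let $\sigma_c$, $1\le c\le\infty$, satisfy \eqref{H1} and \eqref{H2}, and let the numbers $\varepsilon_c\ge0$ satisfy
$$
|\sigma_c-\sigma_\infty|\le\varepsilon_c\,(g^{-b}+g^a)\,\tilde\sigma(\theta).
$$
For each $M>0$ there is $k_1$, and for each $k\ge k_1$ there is $K$, such that the following holds. Let $f\ge0$ be a global mild solution of the Newtonian equation, with data $f_0$. Suppose that for some $M'<\infty$, all $t\ge0$, and all $h\in\R^{2N}$ with $|h|\le1$,
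\begin{equation}\label{nlhyp}
\|f^\#(t)\|^+_{N+1}\le M,\qquad \|f^\#(t)\|^+_K\le M',\qquad \|f_0(\cdot+h)-f_0\|_K^+\le M'|h| .
\end{equation}
Then there are $\epsilon_1,A'>0$, independent of $c$, with this property. If $f_{0,c}\ge0$ and
$$
\mathcal E_c:=c^{-2}+\varepsilon_c+\|f_{0,c}-f_0\|_k\le\epsilon_1,
$$
then \eqref{RB} has a global mild solution $f_c\ge0$ with data $f_{0,c}$, unique as in Theorem \ref{ue}. Both $f_c$ and $f$ have scattering states, and
\begin{equation}\label{nl1}
\sup_{t\ge0}\|f_c^\#(t)-f^\#(t)\|_k+\|f_{+,c}-f_+\|_k\le A'\mathcal E_c .
\end{equation}
Here each solution is followed along its own characteristics, so $f^\#(t,y,p)=f(t,y+tp,p)$. In the original variables,
\begin{equation}\label{nl2}
\sup_{x,p}\,\br p^k\,|f_c(t,x,p)-f(t,x,p)|\le A'\Big(\mathcal E_c+\frac t{c^2}\Big),\qquad t\ge0 .
\end{equation}
\end{theorem}

In particular \eqref{nl2} controls the norm $\|f\|_{L^1_pL^\infty_x}=\int\sup_x|f|\,dp$ used in \cite{Cal,S}. The next theorem shows in what sense these results are best possible. Its constants may depend on the example.

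\begin{theorem}[{\bf Optimality}]\label{opt}\leavevmode
\begin{enumerate}
\item[(i)] Let $\sigma_c\equiv1$. There are $t_0>0$ and smooth, compactly supported data $f_{0,c}=f_0$, covered by both theorems, such that for all large $c$ and all $t\ge0$,
\begin{gather*}
\|f_c^\#(t_0)-f^\#(t_0)\|_{L^1_pL^\infty_x}\ge\frac1{Ac^2},\\
\|f_c(t)-f(t)\|_{L^1_pL^\infty_x}\ge\frac1A\min\Big\{1,\frac t{c^2}\Big\}-\frac A{c^2}.
\end{gather*}
\item[(ii)] Let $1\le c\le\infty$, $\lambda\ge0$ and $k>2N$. Suppose that $\sigma_c=g^{-N}$, or that $\sigma_c\equiv1$ and $m=1$. Then there is no $A$ such that all small $f_0\ge0$ have global mild solutions with $\|f_c^\#(t)\|_k\le A\|f_0\|_k$ and $|f_c^\#(t)-f_0|\le A\|f_0\|_k^2$ for all $t$. Thus Theorem \ref{ue} fails for $b=N$ and for $m=1$.
\item[(iii)] There is a cross section $\sigma_\infty\le A\log(2+g)$ for which \eqref{bound} fails at $c=\infty$, for every large $k$ and every $\epsilon_0$. Thus \eqref{H2} cannot be omitted.
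\item[(iv)] Let $\sigma_c\equiv1$, $c<\infty$, and $f_0=\epsilon\exp(-\alpha\gamma_p|x|^2-\beta E(p))$ with $\alpha,\beta>0$ and $\epsilon>0$ small. Then $\sup_{t,y}f_c^\#(t,y,p)/f_0(y,p)=\infty$ for some $p$.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to a constant, the function in (iv) is the weight used in \cite{S}. It is bounded by a multiple of $\rho_k$ uniformly in $c$, so Theorem \ref{ue} applies to small data of the class considered there. Part (iv) shows that this weight is not propagated once the cut-off is removed. A change of weight is therefore necessary. To our knowledge, existence uniformly in $c$ without the cut-off is new already for hard balls, and existence for cross sections that grow with $g$ is new already for $c=1$.
\end{remark}

\begin{remark}
For small Lipschitz data, Theorem \ref{ue} with $m+1$ and $c=\infty$ supplies \eqref{nlhyp} with $M=1$. But Theorem \ref{nl} does not require smallness, and global existence of $f_c$ is a conclusion of it, whereas in \cite{S} it is an assumption. For example, $f=\mu\, e^{-|p|^2-|x-tp|^2}$ solves the Newtonian equation for every $\mu>0$. Hence for hard balls these data, of arbitrary mass, produce global relativistic solutions once $c\ge c_0(\mu)$. No continuity of the cross section is needed. On the other hand, our conditions on the data are pointwise, while the Lipschitz and convergence conditions of \cite{S} are posed in $L^1_pL^\infty_x$.
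\end{remark}

\begin{remark}
Some questions are not settled here. The exponents $k_0$ and $K$ are not optimized. For $b\ge N$ or $m\le1$ we do not decide global existence; part (ii) concerns the estimates only. We do not treat non-integrable angular singularities, or the unbounded data allowed in \cite{HLPZ}.
\end{remark}

The proof separates the collisions in which a fast particle meets a slow one. Most of these are controlled by the loss term. Both sides of that comparison are proportional to the same local average of $f$, so no lower bound on the density is needed. In all the remaining collisions the weight \eqref{weight} gains a large power of the momentum, and rough information on the relativistic geometry is enough.

The use of the loss term to propagate polynomial bounds goes back to Carleman \cite{Car} and Arkeryd \cite{Ark} for the spatially homogeneous Newtonian equation; see \cite{IMS,GHS} for inhomogeneous barrier arguments. Weights built from $\br{x-t\hat p}$ and $\br p$ are used in \cite{CL,HLPZ}, and \cite{CL} also combines two such weights.

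Section \ref{alg} contains the estimates on a single collision. Theorem \ref{ue} is proved in Section \ref{ex}, Theorem \ref{nl} in Section \ref{lim}, and Theorem \ref{opt} in the Appendix.

\section{Collision Estimates independent of $c$}\label{alg}

All statements in this section hold for $1\le c\le\infty$. We begin with two ways of measuring $g$.

\begin{lemma}\label{gbounds}
For all $p,q\in\R^N$,
\begin{gather}
\frac{|p-q|}{\sqrt{\gamma_p\gamma_q}}\le g(p,q)\le|p-q|,\label{g1}\\
|\hat p-\hat q|\le\frac{g(p,q)}{\sqrt{\gamma_p\gamma_q}}\le3\min\{\gamma_p,\gamma_q\}\,|\hat p-\hat q| .\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $c<\infty$. The bounds \eqref{g1} are due to Glassey and Strauss \cite{GS}; see \cite{S} for general $c$. The upper bound holds because $g^2=|p-q|^2-c^2(\gamma_p-\gamma_q)^2$. The lower bound follows from $p\cdot q+c^2\le c^2\gamma_p\gamma_q$ and
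$$
g^2=2\,\frac{c^2|p-q|^2+|p\wedge q|^2}{c^2\gamma_p\gamma_q+p\cdot q+c^2}.
$$
Since $|\hat p|^2+c^2\gamma_p^{-2}=c^2$, expanding the squares gives
$$
\frac{g^2}{\gamma_p\gamma_q}=|\hat p-\hat q|^2+c^2\big(\gamma_p^{-1}-\gamma_q^{-1}\big)^2 .
$$
Also $c^2|\gamma_p^{-2}-\gamma_q^{-2}|=\big||\hat p|^2-|\hat q|^2\big|\le2c|\hat p-\hat q|$. Therefore $c|\gamma_p^{-1}-\gamma_q^{-1}|\le2\min\{\gamma_p,\gamma_q\}|\hat p-\hat q|$, and \eqref{g2} follows.
\end{proof}

We measure the size of a collision by
$$
\Lambda=\max\{\br{p'},\br{q'}\}.
$$
As a function of $|p|$, the energy $E$ is convex, increasing and zero at the origin, hence superadditive. Conservation of energy then gives $|p|,|q|\le|p'|+|q'|$ and $|p'|,|q'|\le|p|+|q|$. Thus
\begin{equation}\label{Lam}
\br p,\ \br q,\ g,\ \kappa(g)\le2\Lambda,\qquad \Lambda\le2\br p\br q .
\end{equation}

Next we compare the spatial weights. Versions of \eqref{y2} without the factors $C$ and $S$ appear in \cite{CL,HLPZ}. These factors are what allows $\tilde\sigma$ to be merely integrable.

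\begin{lemma}\label{ybounds}
For every collision and all $t\ge0$, $y\in\R^N$,
\begin{gather}
tg\le3\Lambda^2\big(|y_{p'}|+|y_{q'}|\big),\qquad tg\le12\Lambda^2\big(|y|+|y_q|\big),\label{y1}\\
\br y\le5\Lambda^2\big(C\br{y_{p'}}+S\br{y_{q'}}\big),\label{y2}\\
|y-y_{p'}|\le3S\,\gamma_{q'}^{3/2}\gamma_p^{-1/2}\big(|y_{p'}|+|y_{q'}|\big).\label{y3}
\end{gather}
\end{lemma}

\begin{proof}
For any two momenta, $|y_z-y_{z'}|=t|\hat z-\hat z'|$. So \eqref{g2} and \eqref{gs} give
$$
tg\le3\gamma_{p'}^{1/2}\gamma_{q'}^{3/2}|y_{p'}-y_{q'}|,\qquad
|y-y_{p'}|\le\frac{tgS}{\sqrt{\gamma_p\gamma_{p'}}},\qquad |y-y_{q'}|\le tgC .
$$
This proves \eqref{y3} and the first half of \eqref{y1}. The second half is \eqref{g2} for the pair $(p,q)$, together with \eqref{Lam}. If $S\le C$, then $1\le\sqrt2\,C$, and \eqref{y2} follows from $\br y\le\br{y_{p'}}+3\Lambda^2S(|y_{p'}|+|y_{q'}|)$. The case $C\le S$ is symmetric.
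\end{proof}

A fast particle that is deflected by a slow one loses a definite fraction of its energy. We need this fact with constants that do not deteriorate as $q'$ grows.

\begin{lemma}\label{energy}
For each $k\ge0$ there is $R_k\ge1$, independent of $c$, with the following property. If $|p|\ge R_k$ and $|q'|\le|p|^{1/4}$, then
$$
g(p,q')\ge1\qquad\text{and}\qquad \br p^k\le2\,C^{k/17}\br{p'}^k .
$$
\end{lemma}

\begin{proof}
Put $u=g(p,q')=gC$. For large $|p|$ we have $|q'|\le|p|/2$, and \eqref{g1} gives $u\ge|p|/(2\sqrt{\br p\br{q'}})\ge1$. In particular $C>0$. Let $\tau=S/C$.

Suppose first that $c<\infty$, and let $V=P'-P=Q-Q'$. Then $V\cdot V=\tau^2u^2$. Since $P+V$ and $Q'+V$ lie on the mass shell,
$$
V\cdot P=V\cdot Q'=-\tfrac12\tau^2u^2 .
$$
Moreover $(P+Q')\cdot P=(P+Q')\cdot Q'=-\frac12(4c^2+u^2)$. Hence the vector
$$
W=V-\mu(P+Q'),\qquad \mu=\frac{\tau^2u^2}{4c^2+u^2}\le\tau^2,
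$$
is orthogonal to $P$ and $Q'$, and $W\cdot W=W\cdot V=(1+\mu)\tau^2u^2$. Write $W=(W_0,w)$. The relation $W\cdot Q'=0$ gives $(c^2+|q'|^2)W_0^2\le|q'|^2|w|^2$, that is, $c^2W_0^2\le|q'|^2\,W\cdot W$. Since $E(p')-E(p)$ is $c$ times the time component of $V$, we conclude that
\begin{equation}\label{en1}
E(p')-E(p)\ge\tau^2\,\frac{\gamma_p\,u^2}{4+u^2/c^2}-(1+\tau^2)\,|q'|\,u .
\end{equation}
This inequality used only $u>0$. Letting $c\to\infty$ in \eqref{rest} extends it to $c=\infty$.

By \eqref{g1}, $u\ge|p|/(2\gamma_p)$. The fraction in \eqref{en1} increases with $u$, and $|p|\le c\gamma_p$. So this fraction is at least $|p|^2/(17\gamma_p)\ge E(p)/17$. For the last term, note that $E(p)\ge|p|/3$ when $|p|\ge1$. Hence
$$
\tfrac12u^2=\gamma_{q'}E(p)+E(q')-p\cdot q'\le5\br{q'}E(p),
$$
and $|q'|u\le A|p|^{3/8}E(p)^{1/2}\le A|p|^{-1/8}E(p)$. With $\epsilon=17A|p|^{-1/8}$, and $|p|$ so large that $\epsilon<1$, we get
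$$
E(p')\ge(1-\epsilon)\big(1+\tau^2/17\big)E(p)\ge(1-\epsilon)\,C^{-2/17}E(p).
$$
The last step uses Bernoulli's inequality and $1+\tau^2=C^{-2}$. By \eqref{pE}, $|p'|\ge(1-\epsilon)C^{-1/17}|p|$. This proves the lemma when $R_k$ is large.
\end{proof}

The last lemma is a relativistic form of the change of variables behind the cancellation lemma of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}.

\begin{lemma}\label{cv}
For every $p$ and every Borel function $\Phi\ge0$,
$$
\iint\frac{v_c(p,q)}{\kappa(g)^{N-1}}\,\Phi(\theta,q')\,d\omega\,dq
=\iint\frac{v_c(p,z)}{\kappa(g(p,z))^{N-1}}\,\frac{\Phi(\theta,z)}{C^{N+1}}\,d\omega\,dz .
$$
\end{lemma}

\begin{proof}
By \eqref{meas}, the measure on the left is $(2\gamma_p)^{-1}g^N\,dg\,d\Omega\,d\omega$. Fix $g$ and $\theta$, and put $u=gC$. By \eqref{rest} and \eqref{gs}, $q'=B_p(u\kappa(u)\Omega')$, where the unit vector $\Omega'$ is a fixed linear combination of $\Omega$ and $n$. The measure $d\Omega\,dn$ on orthonormal pairs is rotation invariant, so $\Omega'$ is uniformly distributed on $\Sp$. Now substitute $g^N\,dg=C^{-N-1}u^N\,du$, and apply \eqref{meas} to $z=B_p(u\kappa(u)\Omega')$.
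\end{proof}

\section{Global Existence uniformly for $1\le c\le\infty$}\label{ex}

Put $\psi(t)=\br t^{-1-\delta}$ and $\Psi(t)=\int_0^t\psi\,ds$, so that $\Psi(\infty)<\infty$. We first prove dispersive estimates that lose powers of the momentum.

\begin{lemma}\label{disp}
Assume only \eqref{H1}. For all $t,y,p$ and all $k\ge0$,
\begin{gather}
\iint \frac{v_c\sigma_c}{\Lambda^{J}}\Big[\Big(\frac{S}{\br{y_{p'}}}\Big)^{1+\delta}+\Big(\frac{C}{\br{y_{q'}}}\Big)^{1+\delta}+\frac1{\br{y_q}^{1+\delta}}\Big]d\omega\,dq\le A\psi(t),\label{d1}\\
\iint \frac{v_c\sigma_c}{\Lambda^{k+\ell}}\Big[\frac1{\br{y_{p'}}^m\br{y_{q'}}^m}+\frac1{\br y^m\br{y_q}^m}\Big]d\omega\,dq\le A_k\psi(t)\rho_k(y,p).\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
Consider the middle term of \eqref{d1}, and let $\xi=(\hat p-\hat q')/C$. Then $y_{q'}=y+tC\xi$. By \eqref{g2}, \eqref{gs} and \eqref{Lam}, $|\xi|\le g\le2\Lambda$. So \eqref{H1} gives $\sigma_c\le A\Lambda^{a+b}|\xi|^{-b}\tilde\sigma$. By the choice of $J$,
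$$
\Lambda^{-J}\sigma_c\le A\,\tilde\sigma(\theta)\,\kappa(g)^{1-N}\,\gamma_{q'}^{-N-2}\,|\xi|^{-b}\br\xi^{-N-2}.
$$
We apply Lemma \ref{cv} and then change variables from $z$ to $\xi=(\hat p-\hat z)/C$. We have $v_c(p,z)\le C|\xi|$ by \eqref{moller}, and $dz=\gamma_z^{N+2}C^Nd\xi$ by \eqref{pE}. The factor $C^{-N-1}$ cancels, and the term is at most
$$
A\int_{\Sp}\tilde\sigma(\theta)\int_{\R^N}\frac{|\xi|^{1-b}}{\br\xi^{N+2}}\Big(\frac{C}{\br{y+tC\xi}}\Big)^{1+\delta}d\xi\,d\omega .
$$
For $t\le1$ this is bounded. For $t\ge1$ the last factor is at most $t^{-1-\delta}|\xi-\xi_0|^{-1-\delta}$, where $\xi_0=-y/(tC)$. It remains to see that
$$
\sup_{\xi_0}\int_{\R^N}|\xi|^{1-b}\br\xi^{-N-2}|\xi-\xi_0|^{-1-\delta}\,d\xi<\infty .
$$
If $b\le1$, this holds because $1+\delta<N$. If $b>1$, we use $b+\delta<N$ and
$$
|\xi|^{1-b}|\xi-\xi_0|^{-1-\delta}\le|\xi|^{-b-\delta}+|\xi-\xi_0|^{-b-\delta}.
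$$
The first term of \eqref{d1} reduces to the middle one under $\omega\to-\omega$, which exchanges $(p',S)$ with $(q',C)$. For the third term we make the same computation with $\xi=\hat p-\hat q$; there Lemma \ref{cv} is not needed.

For \eqref{d2}, inequality \eqref{y2} gives
$$
\frac1{\br{y_{p'}}^m\br{y_{q'}}^m}\le\frac{A\Lambda^{2m}}{\br y^m}\Big[\Big(\frac S{\br{y_{p'}}}\Big)^m+\Big(\frac C{\br{y_{q'}}}\Big)^m\Big].
$$
Both ratios are at most one, so their exponent can be lowered to $1+\delta$. The same is true of $\br{y_q}^{-1}$. Finally $\Lambda^{-k-\lambda m}\br y^{-m}\le A_k\rho_k(y,p)$ by \eqref{prod} and \eqref{Lam}. Thus \eqref{d2} follows from \eqref{d1}.
\end{proof}

Averaging $\sigma_c$ and $\tilde\sigma$ under $\theta\to\pi-\theta$ changes neither the equation nor the hypotheses. So we assume that they are symmetric. For each $p$, the collisions with $|p'|=|q'|$ form a null set. Therefore
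$$
\Q_c^\#(F)=G(F,F)-\nu(F)F,
$$
where, suppressing $t$,
\begin{gather*}
G(H,F)=2\iint_{|q'|\le|p'|}v_c\sigma_c\,H(y_{p'},p')F(y_{q'},q')\,d\omega\,dq,\\
\nu(F)=\int v_c\,\Sigma_c(g)F(y_q,q)\,dq .
\end{gather*}
In $G$ the first argument carries the faster particle, and $\Lambda=\br{p'}$. From \eqref{d2}, and from \eqref{d1} with $\Lambda\le2\br p\br q$, we get
\begin{equation}\label{lossy}
|G(H,F)|\le A_k\psi\rho_k\|H\|_{k+\ell}\|F\|_0,\qquad |\nu(F)|\le A\psi\br p^J\|F\|_J .
\end{equation}
In particular, still under \eqref{H1} alone,
\begin{equation}\label{Qlossy}
\|\Q_c^\#(F)(t)\|_{k-\ell}\le A_k\psi(t)\|F(t)\|_k^2,\qquad k\ge\ell .
\end{equation}
We also use $\nu_0(F)=\int v_cF(y_q,q)\,dq$. Since $m>1$, the integral of $\br{\cdot}^{-m}$ over any line is bounded. So by \eqref{moller},
\begin{equation}\label{nu0}
\begin{split}
\int_0^T|\nu_0(F)|\,dt&\le\sup_{t\le T}\|F(t)\|_{N+1}\int\frac{dq}{\br q^{N+1}}\int_0^\infty\frac{|\hat p-\hat q|\,dt}{\br{y+t(\hat p-\hat q)}^m}\\
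&\le A\sup_{t\le T}\|F(t)\|_{N+1}.
\end{split}
\end{equation}

The main non-linear estimate loses no power of the momentum.

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}, and let $k_*=\max\{4\ell,\,17(2N+a)\}$. There are numbers $\eta_k$, independent of $c$ and decreasing to zero as $k\to\infty$, such that for $k\ge k_*$ and $F\ge0$,
$$
G(\rho_k,F)\le\rho_k\Big[\eta_k\big(\nu(F)+\nu_0(F)\big)+A_k\psi(t)\|F\|_k\Big].
$$
\end{theorem}

\begin{proof}
We split the domain $|q'|\le|p'|$ into three regions.

\emph{Region 1: $|p|<R_k$ or $|q'|>|p|^{1/4}$.} Here $\br{q'}^{-k}\le A_k\br p^{-\ell}$, because $k\ge4\ell$. Hence
$$
\rho_k(y_{p'},p')F(y_{q'},q')\le A_k\|F\|_k\,\br p^{-\ell}\Lambda^{-k}\br{y_{p'}}^{-m}\br{y_{q'}}^{-m}.
$$
We apply \eqref{d2} with $k-\ell$ in place of $k$. Since $\br p^{-\ell}\rho_{k-\ell}=\rho_k$, this region contributes at most $A_k\psi\rho_k\|F\|_k$.

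Outside Region 1 we have $|p|\ge R_k$ and $|q'|\le|p|^{1/4}$. Then
$$
\gamma_{q'}^3\le4(1+|q'|^3/c^3)\le4(1+|p|/c)\le6\gamma_p,
$$
and \eqref{y3} gives $|y-y_{p'}|\le8S(|y_{p'}|+|y_{q'}|)$. Put
$$
d=\br p^\lambda+|y|,\qquad d'=\br{p'}^\lambda+|y_{p'}|,\qquad D=2(2^\lambda+9).
$$
Since $\br p\le2\br{p'}$, we obtain
\begin{equation}\label{dd}
d\le\tfrac12Dd'+8S|y_{q'}| .
\end{equation}

\emph{Region 2: outside Region 1, with $d>Dd'$.} By \eqref{dd}, $d\le16S|y_{q'}|$. Therefore
$$
\rho_k(y_{p'},p')F(y_{q'},q')\le A_k\|F\|_k\,\rho_k(y,p)\Big(\frac S{d'}\Big)^m .
$$
We have $d'\ge\Lambda^\lambda$ and $d'\ge\br{y_{p'}}$. By the choice of $\lambda$ in \eqref{param},
$$
\Big(\frac S{d'}\Big)^m\le\Lambda^{-\lambda(m-1-\delta)}\Big(\frac S{\br{y_{p'}}}\Big)^{1+\delta}\le\Lambda^{-J}\Big(\frac S{\br{y_{p'}}}\Big)^{1+\delta}.
$$
By \eqref{d1}, this region also contributes at most $A_k\psi\rho_k\|F\|_k$.

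\emph{Region 3: outside Region 1, with $d\le Dd'$.} Lemma \ref{energy} gives $u=g(p,q')\ge1$ and
$$
\rho_k(y_{p'},p')\le2D^mC^{k/17}\rho_k(y,p).
$$
Since $g=u/C$, we have $\kappa(g)\le\kappa(u)/C$. Hypothesis \eqref{H2} with $r=1/C$ then yields
$$
\sigma_c(g,\theta)\le\frac{\kappa(u)^{N-1}}{\kappa(g)^{N-1}}\,C^{1-N-a}\big(1+\Sigma_c(u)\big)\tilde\sigma(\theta).
$$
We insert these two bounds, extend the integral to all collisions, and apply Lemma \ref{cv}. The contribution is at most
$$
\eta_k\,\rho_k(y,p)\int v_c(p,z)\big(1+\Sigma_c(g(p,z))\big)F(y_z,z)\,dz=\eta_k\rho_k\big(\nu_0(F)+\nu(F)\big),
$$
where
$$
\eta_k=4D^m\int_{\Sp}\tilde\sigma(\theta)\,C^{k/17-2N-a}\,d\omega .
$$
The constant $D$ does not depend on $k$. So $\eta_k$ decreases to zero by dominated convergence.
\end{proof}

We turn this into an estimate for differences. On a time interval $[0,T]$ or $[0,\infty)$, and for $L\ge0$, let
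$$
\|F\|_{k,L}=\sup_t e^{-L\Psi(t)}\|F(t)\|_k .
$$
For fixed $k$ these norms are all equivalent, because $\Psi$ is bounded. Differential equations in $t$ are understood in integrated form, for each fixed $(y,p)$.

\begin{lemma}\label{comp}
Let $k\ge k_*$, $L>0$ and $F_1\ge0$. Suppose that
$$
\partial_tU_1+\nu(F_1)U_1=G(F_1,F_1),\qquad \partial_tU_2+\nu(F_2)U_2=G(F_2,F_2)+\mathcal R,
$$
where $|\mathcal R|\le r\psi\rho_k$. If the norms on the right are finite, then
$$
\|U_1-U_2\|_{k,L}\le\|U_1(0)-U_2(0)\|_k+r\Psi(\infty)+\Theta\,\|F_1-F_2\|_{k,L},
$$
where
\begin{equation}\label{Theta}
\Theta=\eta_k\big(1+A\|F_1\|_{N+1,0}\big)+\frac{A_k}L\big(\|F_1\|_{k,0}+\|F_2\|_{k+\ell,0}+\|U_2\|_{k+\ell,0}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=U_1-U_2$, $H=F_1-F_2$ and $\nu=\nu(F_1)\ge0$. Then
$$
\partial_tU+\nu U=G(H,F_1)+G(F_2,H)-U_2\,\nu(H)+\mathcal R .
$$
We estimate the first term by Theorem \ref{main}, and the next two by \eqref{lossy}. Let $X$ be the sum of the three norms in the last bracket of \eqref{Theta}. At time $s$, the right side is at most
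$$
\rho_k\,e^{L\Psi(s)}\|H\|_{k,L}\big[\eta_k\nu+\eta_k\nu_0(F_1)+A_kX\psi\big]+r\psi\rho_k
$$
in absolute value. The lemma follows from Duhamel's formula, \eqref{nu0}, and
$$
\int_0^te^{-\int_s^t\nu}\,\nu(s)\,ds\le1,\qquad \int_0^t\psi(s)e^{L\Psi(s)}ds\le\frac{e^{L\Psi(t)}}L. \qedhere
$$
\end{proof}

Both main theorems rest on the following statement, which produces a solution near any approximate solution. For $M\ge0$, choose $k_0(M)\ge k_*+\ell$ so large that
$$
\eta_{k_0(M)-\ell}\,\big(1+A(M+1)\big)\le\tfrac14,
$$
with the constant $A$ of \eqref{Theta}.

\begin{proposition}\label{stab}
Let $k\ge k_0(M)$ and $M'\ge0$. There are $\epsilon_*,A'>0$, independent of $c$, with the following property. Suppose that $\bar F\ge0$ satisfies, on $[0,\infty)$,
$$
\partial_t\bar F=\Q_c^\#(\bar F)+\mathcal R,\qquad|\mathcal R|\le r\psi\rho_k,\qquad\|\bar F\|_{N+1,0}\le M,\qquad\|\bar F\|_{k+\ell,0}\le M' .
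$$
Suppose also that $f_0\ge0$ and $\epsilon:=\|f_0-\bar F(0)\|_k+r\Psi(\infty)\le\epsilon_*$. Then \eqref{mild} has a global solution $F\ge0$ with $\|F-\bar F\|_{k,0}\le A'\epsilon$. On each $[0,T]$ it is the only solution with $\|F\|_{k,0}<\infty$.
\end{proposition}

\begin{proof}
Take $L=12(M'+1)\max\{A_k,A_{k-\ell}\}$, with the constants of \eqref{Theta}. Put $A'=2e^{L\Psi(\infty)}$ and $\epsilon_*=1/A'$. Let $\mathcal X$ be the set of Borel functions $F\ge0$ with $\|F-\bar F\|_{k,L}\le2\epsilon$. It contains $\bar F$. Each $F\in\mathcal X$ satisfies $\|F-\bar F\|_{k,0}\le A'\epsilon\le1$, and hence
$$
\|F\|_{N+1,0}\le M+1,\qquad\|F\|_{k,0}\le M'+1 .
$$
Define
\begin{equation}\label{T}
\mathcal TF(t)=e^{-\int_0^t\nu(F)}f_0+\int_0^te^{-\int_s^t\nu(F)}\,G(F,F)(s)\,ds\ge0 .
\end{equation}
The integrals converge by \eqref{lossy}.

We apply Lemma \ref{comp} with index $k$, taking $F_1=F$, $U_1=\mathcal TF$ and $F_2=U_2=\bar F$. Then $\Theta\le\frac12$, so $\|\mathcal TF-\bar F\|_{k,L}\le2\epsilon$. Thus $\mathcal T$ maps $\mathcal X$ into itself.

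We apply the lemma again with index $k-\ell$, taking $F_1,F_2\in\mathcal X$ and $U_i=\mathcal TF_i\in\mathcal X$. Again $\Theta\le\frac12$, so $\mathcal T$ is a contraction for $\|\cdot\|_{k-\ell,L}$. The set $\mathcal X$ is complete in this metric, since it is closed under pointwise limits. The fixed point $F$ solves \eqref{mild}.

Let $\tilde F$ be another solution on $[0,T]$ with $\|\tilde F\|_{k,0}<\infty$. We use the lemma with index $k-\ell$, $F_1=U_1=F$ and $F_2=U_2=\tilde F$. For a sufficiently large $L$ we have $\Theta\le\frac12$, which forces $\tilde F=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ue}]
Take $k_0=k_0(0)$ and apply Proposition \ref{stab} with $\bar F=0$. This gives existence, uniqueness and \eqref{bound}. By \eqref{Qlossy},
$$
\|F(t')-F(t)\|_{k-\ell}\le A_k\|f_0\|_k^2\int_t^{t'}\psi\,ds,\qquad t\le t' .
$$
Hence $F(t)$ has a limit $f_{+,c}$, and \eqref{scat} holds.
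\end{proof}

\section{Newtonian Limit uniformly in time}\label{lim}

Let $f$ be as in Theorem \ref{nl}, and put $F=f^\#$. We take $k_1=k_0(M)$ and $K=K_1+\ell^+$, where $K_1$ is large in terms of $k$ and $M$, as specified below. In this section the constants $A$ may also depend on $k,K,M,M'$. We show that $F$ is an approximate solution of the relativistic equation \eqref{mild}. The first step is a Lipschitz bound that does not grow in time.

\begin{lemma}\label{lip}
Let $w(y,p)=\br p^{-K_1}\br y^{-m-1}$. If $K_1$ is large enough in terms of $M$, then
\begin{equation}\label{lip1}
F(t)\le Aw,\qquad|F(t,\cdot+h)-F(t)|\le A|h|\,w\qquad(t\ge0,\ |h|\le1).
\end{equation}
Moreover, let $\mathbf F=F(t)\otimes F(t)$ and $\mathbf w=w\otimes w$. Then for all $Z_1,Z_2\in\R^{4N}$,
\begin{equation}\label{lip2}
|\mathbf F(Z_1)-\mathbf F(Z_2)|\le A|Z_1-Z_2|\,\big(\mathbf w(Z_1)+\mathbf w(Z_2)\big).
\end{equation}
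\end{lemma}

\begin{proof}
When $c=\infty$, the differences $q-p$, $p'-p$ and $q'-p$ in \eqref{rest} do not depend on $p$. So $\Q_\infty^\#$ commutes with translations in $(y,p)$, and $F(t,\cdot+h)$ is again a solution. For $|h|\le1$ its norm $\|\cdot\|^+_{K,0}$ is at most $AM'$.

We apply Lemma \ref{comp} with $m+1$ in place of $m$, index $K_1$, $F_1=U_1=F$ and $F_2=U_2=F(t,\cdot+h)$. Choose $K_1\ge k_*^+$ so that the first term in \eqref{Theta} is at most $\frac14$; this depends only on $M$. Then choose $L$ so that the second term is at most $\frac14$. Now \eqref{nlhyp} and \eqref{prod} give \eqref{lip1}.

If $|Z_1-Z_2|\le1$, then \eqref{lip2} follows from \eqref{lip1}, because $w$ changes by a bounded factor on unit balls. Otherwise it follows from $0\le\mathbf F\le A\mathbf w$.
\end{proof}

We compare the two collision operators at equal values of $(g,\Omega,\theta,n)$. The cross sections are then evaluated at the same point, which is why they need no regularity.

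\begin{lemma}\label{cons}
If $K_1$ is large enough in terms of $k$ and $M$, then for all $c\ge1$,
$$
|\Q_c^\#(F)-\Q_\infty^\#(F)|\le A\,(c^{-2}+\varepsilon_c)\,\psi(t)\,\rho_k .
$$
\end{lemma}

\begin{proof}
Fix $(t,y,p)$. By \eqref{meas},
$$
\Q_c^\#(F)=\int\beta_c\,\sigma_c(g,\theta)\,\big[\mathbf F(Z_c')-\mathbf F(Z_c)\big]\,g^N\,dg\,d\Omega\,d\omega,\qquad\beta_c=\frac{\kappa(g)^{N-1}}{2\gamma_p}.
$$
Here $Z_c=(y,p,y_q,q)$ and $Z_c'=(y_{p'},p',y_{q'},q')$ are computed from \eqref{rest} with speed of light $c$. Let $\Gamma=\br p+g$. Since $\kappa-1\le g^2/(8c^2)$ and $\gamma_p-1\le|p|^2/(2c^2)$,
\begin{equation}\label{beta}
|\beta_c-\beta_\infty|\le A\Gamma^N/c^2,\qquad(2\Gamma)^{-1}\le\beta_c\le\Gamma^{N-1}.
\end{equation}

Let $z_c=B_p(\zeta_c)$ be any one of $q,p',q'$, and let $z_\infty=p+\zeta_\infty$ be its Newtonian value. From \eqref{rest} and \eqref{gs},
$$
|\zeta_c-\zeta_\infty|\le g(\kappa-1),\qquad|\zeta_c|\le g\kappa,\qquad0\le\gamma_{\zeta_c}-1\le\frac{g^2}{2c^2}.
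$$
The formula for $B_p$ gives $|z_c-z_\infty|\le Ag\Gamma^3/c^2$. In particular $|z_c-p|\le Ag\Gamma^3$. The derivative of the map $z\mapsto\hat z-z$ has norm at most $2|z|^2/c^2$. Hence
$$
|(\hat p-\hat z_c)-(p-z_\infty)|\le|(\hat p-p)-(\hat z_c-z_c)|+|z_c-z_\infty|\le Ag\Gamma^{11}/c^2 .
$$
It follows that
\begin{equation}\label{ZZ}
|Z_c-Z_\infty|+|Z_c'-Z_\infty'|\le A\Gamma^{11}(1+tg)/c^2 .
\end{equation}
The essential point is that $t$ occurs only through $tg$, which the spatial weights control.

By \eqref{lip2}, \eqref{beta} and \eqref{ZZ}, the integrands for $c$ and for $\infty$ differ by at most
$$
A(c^{-2}+\varepsilon_c)\,(g^{-b}+g^a)\tilde\sigma(\theta)\sum_{c'\in\{c,\infty\}}\beta_{c'}\,\Gamma^j\,(1+tg)\big[\mathbf w(Z'_{c'})+\mathbf w(Z_{c'})\big],
$$
where $j$ depends only on $N$. Each summand involves a single speed of light $c'$. For that speed, \eqref{Lam} and \eqref{y1} give $\Gamma\le4\Lambda$ and
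$$
\Gamma^j(1+tg)\big[\mathbf w(Z'_{c'})+\mathbf w(Z_{c'})\big]\le A\Lambda^{j+2-K_1}\Big[\frac1{\br{y_{p'}}^m\br{y_{q'}}^m}+\frac1{\br y^m\br{y_q}^m}\Big].
$$
Take $K_1\ge k+\ell+j+2$. The lemma now follows from \eqref{d2}, applied at both speeds to the cross section $(g^{-b}+g^a)\tilde\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nl}]
We apply Proposition \ref{stab} with data $f_{0,c}$, with $\bar F=F$, and with $\mathcal R=\Q_\infty^\#(F)-\Q_c^\#(F)$. Its hypotheses hold by \eqref{nlhyp} and Lemma \ref{cons}, and $\epsilon\le A\mathcal E_c$. If $\mathcal E_c$ is small, we obtain a unique global solution $F_c=f_c^\#\ge0$ with $\|F_c-F\|_{k,0}\le A\mathcal E_c$. By \eqref{Qlossy}, both $F_c(t)$ and $F(t)$ converge in $\|\cdot\|_{k-\ell}$ as $t\to\infty$. The bound passes to the limit pointwise, which proves \eqref{nl1}.

For \eqref{nl2} we write
$$
(f_c-f)(t,x,p)=(F_c-F)(t,x-t\hat p,p)+\big[F(t,x-t\hat p,p)-F(t,x-tp,p)\big].
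$$
By \eqref{lip1}, the bracket is at most $At|p-\hat p|\br p^{-K_1}$ in absolute value. Since $|p-\hat p|\le|p|^3/(2c^2)$ and $K_1\ge k+3$, the proof is complete.
\end{proof}

\section*{Appendix: Examples showing optimality}

We prove Theorem \ref{opt}. Constants may depend on the example. A non-negative solution satisfies $F=\mathcal TF$, so each of the two terms in \eqref{T} is a lower bound for it. For hard balls, $\nu$ is a constant multiple of $\nu_0$. So \eqref{nu0} shows that the solutions of Theorem \ref{ue} satisfy
\begin{equation}\label{lower}\tag{A.1}
F(t)\ge A^{-1}f_0,\qquad F(t)\ge A^{-1}\int_0^tG(f_0,f_0)(s)\,ds .
\end{equation}

\subsubsection*{(i) The rate of convergence}
Take $m=N+1$ and $k$ large. Let $f_0=\epsilon\chi(x)\phi(p)$, where $\chi,\phi\ge0$ are smooth and compactly supported, $\chi(0)>0$, and $\epsilon$ is small. The weak form of the Newtonian operator gives
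$$
\int\Q_\infty(\phi,\phi)|p|^4dp=\frac14\iiint|p-q|\,\phi(p)\phi(q)\big(|p'|^4+|q'|^4-|p|^4-|q|^4\big)\,d\omega\,dq\,dp .
$$
As $\phi$ concentrates to unit masses at $0$ and $e_1$, this tends to $\frac12\int(S^4+C^4-1)\,d\omega<0$. Fix $\phi$ so that it is negative. Then $\iint|p|^4(F(t_0)-f_0)\,dy\,dp<0$ for some small $t_0>0$.

The Newtonian solution $F$ conserves $\iint|p|^2F$, and the relativistic solution $F_c$ conserves $\iint E(p)F_c$. So by \eqref{pE} and \eqref{nl1}, as $c\to\infty$,
$$
c^2\iint|p|^2(F_c-F)(t_0)=\iint E(p)^2\big(F_c(t_0)-f_0\big)\longrightarrow\frac14\iint|p|^4\big(F(t_0)-f_0\big)\ne0 .
$$
We know that $c^2|F_c-F|\le A\rho_k$, and $|p|^2\rho_k$ is integrable. If $c^2\|(F_c-F)(t_0)\|_{L^1_pL^\infty_x}$ tended to zero along a sequence $c\to\infty$, the left side would tend to zero as well. This proves the first inequality.

By \eqref{lower} there are $\mu>0$ and a closed ball of momenta, not containing $0$, on which $F(t,0,p)\ge\mu$ for all $t$. By \eqref{bound} there is $Y$ such that $F(t,y,p)\le\mu/2$ for $|y|\ge Y$. Moving from $y=0$ in $\lceil Y/|h|\rceil$ steps $h$, we find
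$$
\sup_y|F(t,y+h,p)-F(t,y,p)|\ge A^{-1}\min\{1,|h|\}.
$$
Take $h=t(p-\hat p)$, so that $|h|\ge t/(Ac^2)$ on the ball. The second inequality follows from \eqref{nl1} and the decomposition of $f_c-f$ at the end of Section \ref{lim}.

\subsubsection*{(ii) The endpoints $b=N$ and $m=1$}
Suppose that the two estimates hold, and let $F_\epsilon$ be the solution with data $\epsilon\phi$, where $\|\phi\|_k<\infty$. Then $F_\epsilon/\epsilon\to\phi$ pointwise as $\epsilon\to0$, and $|F_\epsilon|/\epsilon\le A\rho_k$. Divide \eqref{mild} by $\epsilon^2$. Since $k>2N$, dominated convergence in the coordinates \eqref{meas} gives
$$
\sup_{T>0}\Big|\int_0^T\Q_c^\#(\phi)(t,0,0)\,dt\Big|<\infty .
$$
We contradict this. At $(y,p)=(0,0)$ we have $y_z=-t\hat z$.

For $\sigma_c=g^{-N}$, take $\phi=\one_{1\le|x|\le4}\one_{|p|\le1}$. The loss term vanishes at $(0,0)$. As $g\to0$ we have $|\hat p'|=gS(1+O(g^2))$ and $|\hat q'|=gC(1+O(g^2))$. So for large $t$, both factors $\phi$ in the gain term equal one when $2\le tg\le4$ and $\theta$ is near $\pi/2$. By \eqref{meas} the gain term is at least $1/(At)$, which is not integrable.

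For $\sigma_c\equiv1$ and $m=1$, take $\phi=\br x^{-1}\one_{|p|\le1}$. The loss term is at least $1/(A\br t)$. In the gain term, $g\le2$, $|\hat p'|\ge gS/2$ and $|\hat q'|\ge gC/2$. So the gain term is at most
$$
A\int_0^2\!\!\int_{\Sp}\frac{g^N\,d\omega\,dg}{\br{tgS}\br{tgC}}\le A\int_{\Sp}\frac{d\omega}{\sqrt{SC}}\int_0^2\frac{g^N\,dg}{\br{tg}^{3/2}} .
$$
This is integrable in $t$, while the loss term is not.

\subsubsection*{(iii) The doubling condition}
Let $c=\infty$. Put $\sigma_\infty=j$ when $|g-10^j|\le10^{j-1}$ for an integer $j\ge1$, and $\sigma_\infty=0$ otherwise. Then \eqref{H1} holds with $a=1$ and $b=0$. Fix $k\ge\ell+N+2$ and $0<\epsilon\le1$. Let $R=10^j$ be large, write $x=(x_1,x_\perp)$, and take
$$
f_0=\epsilon\rho_k(x,p)\big[\one_{|p|\le1,\ |x_\perp|\le1/j}+\one_{|p|\ge R/2}\big].
$$
This is a thin tube of slow particles in a bath of fast ones, and $\|f_0\|_k=\epsilon$. Suppose that there are solutions $F\ge0$ with $\|F(t)\|_k\le A$ for $t\le1/R$, uniformly in $j$.

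By \eqref{Qlossy}, for $t\le1/R$,
$$
f(t,x,q)\le\one_{|q|\le1,\ |x_\perp|\le2/j}+AR^{-1}\br q^{-N-2}.
$$
So at a point $(x,z)$ with $|z|\le2R$, the collision frequency is at most
$$
AjR\,\one_{|x_\perp|\le2/j}+Aj .
$$
The first term is absent when $|z|\le1$ or $|z|=R/2$, because $\sigma_\infty$ then vanishes for $|q|\le1$. When $|z_\perp|\ge R/2$, a characteristic stays in the set $|x_\perp|\le2/j$ for a time at most $8/(jR)$. In these three cases $\int_0^{1/R}\nu(F)\,dt\le A$, and so $F\ge f_0/A$.

Take $y=0$, $p=\frac12Re_1$ and $t\le1/R$. Consider the collisions with $|q'|\le1$ and $|C-\frac12|\le\frac1{100}$. For them $g=|p-q'|/C$ lies in $[0.97R,1.03R]$, so $\sigma_\infty=j$. The vector $p'-p$ has length $gS\ge0.8R$ and is orthogonal to $p-q'$. Hence $R/2\le|p'_\perp|\le|p'|\le2R$. Also $|y_{p'}|,|y_{q'}|\le2$ and $|(y_{q'})_\perp|\le1/R$. Therefore
$$
F(t,y_{p'},p')F(t,y_{q'},q')\ge A^{-1}\epsilon^2\rho_k(0,p).
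$$
By Lemma \ref{cv}, the integral of $v_\infty$ over these collisions is at least $R/A$. The second term in \eqref{T} now gives $F(1/R,0,p)\ge A^{-1}\epsilon^2j\,\rho_k(0,p)$. This is a contradiction as $j\to\infty$.

\subsubsection*{(iv) The Gaussian weight}
Fix a momentum $z$ parallel to $e_1$ with $\gamma_z=2$, and let $\Phi(\zeta)=\gamma_\zeta|\hat z-\hat\zeta|^2$. For small $r>0$ consider the collision
$$
p=B_z(re_2),\qquad q=B_z(-re_2),\qquad p'=B_z(re_1),\qquad q'=B_z(-re_1).
$$
Up to errors $O(r^2)$, we have $\hat p-\hat z=\frac r2e_2$, $\hat p'-\hat z=\frac r4e_1$ and $\hat q'-\hat z=-\frac r4e_1$. Hence
$$
\Phi(p)=\tfrac12r^2+O(r^3),\qquad\Phi(p')+\Phi(q')=\tfrac14r^2+O(r^3).
$$
Fix a small $r$, and with it $p$. By continuity there is $\mu>0$ such that $\Phi(p')+\Phi(q')\le\Phi(p)-2\mu$ on a bounded set of $(q,\omega)$ of positive measure.

Let $y=T(\hat z-\hat p)$, so that $\gamma_p|y|^2=T^2\Phi(p)$. For $T-1\le t\le T$ and any momentum $\zeta$, we have $y_\zeta=T(\hat z-\hat\zeta)+O(1)$. So for large $T$, \eqref{lower} gives
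$$
F(T,y,p)\ge A^{-1}e^{-\alpha T^2(\Phi(p)-\mu)}\ge A^{-1}e^{\alpha\mu T^2}f_0(y,p).
$$
Letting $T\to\infty$ completes the proof of Theorem \ref{opt}. \qed

\end{document}
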